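# Counting SMEFT Flavor Structures to All Orders in the Spurions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many independent Wilson coefficients a flavor hypothesis allows at each order of its spurion expansion. For the baryon and lepton number–conserving dimension-6 operators of the Standard Model effective field theory (SMEFT), we obtain this number at every order for all 28 flavor structures of Greljo, Palavrić and Thomsen, at generic values of the spurions. The count stops growing at a sharp order, which is 14 for minimal flavor violation (MFV) and 10 for $\mathrm U(2)^5$. For MFV we also derive a closed formula for every $\mathrm{SU}(3)_q$ representation that occurs in baryon number–conserving operators of any mass dimension. It shows that $6k+2$ Yukawa insertions exhaust the flavor space of any operator with $2k$ quarks, and that this bound is attained. The formula follows from the Riemann–Roch theorem on an elliptic curve defined by the Yukawa matrices.

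## 1 Introduction

Heavy new physics appears at low energies through the higher-dimensional operators of the SMEFT. At dimension 6, with baryon and lepton number conserved, these carry 2499 real parameters [1, 2], most of which exist because there are three generations. A global fit therefore needs a flavor hypothesis, such as MFV [3] or $\mathrm U(2)^5$ [4]. One fixes a symmetry $G$ and the spurions that break it, and truncates the expansion in the spurions.

Following Ref. [5], Greljo, Palavrić and Thomsen [6] constructed and counted the first few orders of this expansion for four quark and seven lepton symmetries. The lowest orders have since been treated at dimension 8 [7, 8]. The opposite limit is also understood. Cayley–Hamilton identities reduce the MFV bilinears to finitely many terms [9]. Grinstein, Lu, Merlo and Quílez [10] computed Hilbert series for the MFV covariants and showed that the untruncated expansion reaches every quark flavor structure. Ref. [11] extended this saturation theorem to arbitrary spurions.

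These results do not determine the number of parameters in a general truncation. A Hilbert series counts covariants that are independent as polynomials. In a fit the spurions have fixed values, and further linear relations appear. For example, MFV provides 28 covariants in the $\mathbf{27}$ of $\mathrm{SU}(3)_q$ through eighth order, even after products with invariants are discarded. We will see that they span only 24 dimensions.

To state the problem precisely, let $R$ be the space of Wilson coefficients of an operator. Let $F_n\subset R$ be spanned by the background values of all covariants with at most $n$ spurion insertions, and define

$$
P_R(t)=\sum_{n\ge0}(\dim F_n-\dim F_{n-1})\,t^n . \tag{1.1}
$$

The coefficient of $t^n$ counts the structures that are new at order $n$. Each brings one real parameter for a Hermitian operator and two otherwise. We call the degree of $P_R$ the saturation order. For one adjoint spurion, $P_R$ lists Kostant's generalized exponents [12].

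Since $\dim F_n$ is the rank of a matrix of polynomials, it is constant outside a set of backgrounds of measure zero, and it can only be smaller on that set. All our results refer to this generic value. In computing it, a spurion and its conjugate may be treated as independent complex matrices.

We compute $P_R$ for every dimension-6 operator under every flavor structure of Ref. [6]. We use the spurions in the counting tables of that paper, including the optional doublets. Table 1 gives the resulting saturation orders.

| | $\text{MFV}_L$ | $\mathrm U(3)_V$ | $\mathrm U(2)^2\times\mathrm U(1)^2$ | $\mathrm U(2)^2$ | $\mathrm U(2)_V$ | $\mathrm U(1)^6$ | $\mathrm U(1)^3$ |
|---|---|---|---|---|---|---|---|
| $\text{MFV}_Q$ | 14 | 14 | 14 | 14 | 14 | 14 | 14 |
| $\mathrm U(2)^2\times\mathrm U(3)_d$ | 8 | 8 | 8 | 10 | 8 | 8 | 8 |
| $\mathrm U(2)^3\times\mathrm U(1)_{d_3}$ | 10 | 10 | 10 | 11 | 10 | 10 | 10 |
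| $\mathrm U(2)^3$ | 9 | 8 | 8 | 10 | 8 | 8 | 8 |
| Final number of parameters | 1611 | 1611 | 2499 | 2499 | 1611 | 1611 | 1611 |

**Table 1.** The last spurion order at which the dimension-6 SMEFT gains a parameter.

For the two most widely used hypotheses, the numbers of new real parameters at orders $0,1,2,\dots$ are

$$
\begin{aligned}
\text{MFV}:&\quad 47,\ 22,\ 80,\ 38,\ 208,\ 70,\ 354,\ 32,\ 414,\ 0,\ 268,\ 0,\ 76,\ 0,\ 2,\\
\mathrm U(2)^5:&\quad 147,\ 176,\ 358,\ 406,\ 609,\ 250,\ 346,\ 96,\ 94,\ 8,\ 9 .
\end{aligned}\tag{1.2}
$$

The MFV bilinears and the flavor-conserving lepton cases are elementary or known [9–12], and are included to complete the count. The new results are the all-order counts of the remaining four-fermion operators and Eq. (2.12), which holds at any mass dimension.

Section 2 treats quark operators and Section 3 lepton operators. Section 4 contains the conclusions. Appendix A adds the mixed operators and forms the totals, and Appendix B proves the statements needed for MFV.

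## 2 Quark Sector

We write $P_{\bar qu}$ and so on for bilinears, and $P_{qu}$ and so on for the four-fermion operators of the Warsaw basis [1]. The order of a tensor, $\operatorname{ord}X$, is the least $n$ with $X\in F_n$. Projections onto subrepresentations of $G$ preserve covariance, so $P_R$ is additive over direct sums. Four rules will be used throughout.

**i) Strings.** Draw a node for each unitary factor of $G$ and a link for each spurion. Flavor singlets sit on an extra one-dimensional node, labeled 3. Invariance under its $\mathrm U(1)$ is automatic, because the operators conserve baryon and lepton number.

By the first fundamental theorem of invariant theory [13], a covariant is a sum of products of closed loops and open strings of spurions. Each open string joins a barred index to an unbarred one. The loops are numbers, so $F_n$ is spanned by products of open strings of total length at most $n$. A quartic structure has a direct and a crossed pairing, related by the index exchange $\Pi$.

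**ii) Transport.** Suppose that the node $u$ is linked only to $q$, by an invertible matrix $Y$. Every nonempty string ending at $u$ ends with $Y$ or $Y^\dagger$. Removing this factor turns a $u$ index into a $q$ index and contributes a factor $t$.

The empty string is $\mathbb 1_u=Y^\dagger K_uY$, where $K_u=(YY^\dagger)^{-1}$. After transport there is therefore one extra string, $K_u$. It has order $-2$ and can only join $\bar u$ to $u$.

**iii) One pair of right-handed fields.** Consider a structure with one $\bar u$ and one $u$. Let $T$ be its polynomial when they are replaced by $\bar q$ and $q$. Let $M$ be the polynomial of the remaining bilinear, with $M=1$ if there is none. Denote the corresponding subspaces by $T_n$ and $M_n$.

We call $K_u$ *regular of weight* $w$ if, with orders measured in $T$ and $M$,

$$
\operatorname{ord}(X\otimes K_u)=\operatorname{ord}X+w\qquad\text{for all }X\neq0 .
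$$

The transported space is $T_n+M_{n+2}\otimes K_u$. For regular $K_u$ the two summands meet in $M_{n-w}\otimes K_u$. Restoring the transport factor gives

$$
P=t^2\,T+(1-t^{w+2})\,M . \tag{2.1}
$$

**iv) Identical fields.** The coefficients of $(\bar\psi\psi)(\bar\psi\psi)$ form $\operatorname{End}(\Lambda^2\mathbb C^3)\oplus\operatorname{End}(\mathrm{Sym}^2\mathbb C^3)$. The first summand transforms as a bilinear. Writing $S_\psi$ for the polynomial of the second,

$$
P_{\psi\psi}=P_{\bar\psi\psi}+S_\psi . \tag{2.2}
$$

For $Q_{ee}$ the Fierz identity leaves only $S_e$. If $u$ is a triplet and $K_u$ is regular for the symmetrized product, the argument of rule iii) applies again. The second factor can now be any $\bar uu$ string, so

$$
S_u=t^4S_q+P_{\bar uu}-t^{w+4}P_{\bar qq}. \tag{2.3}
$$

### 2.1 $\mathrm U(2)^3$ symmetry

The spurions are $V_q\sim(\mathbf2,\mathbf1,\mathbf1)$, $\Delta_u\sim(\mathbf2,\bar{\mathbf2},\mathbf1)$ and $\Delta_d\sim(\mathbf2,\mathbf1,\bar{\mathbf2})$. Each field splits into a doublet and a singlet. A bilinear is thus a sum of four blocks, and an unsymmetrized quartic is a sum of sixteen. We denote their polynomials by $[i|j]$ and $[ij|kl]$, with barred fields on the left. Inside brackets, $q,u,d$ stand for doublets and 3 for a singlet.

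#### Bilinear structures

The matrices $\mathbb 1$, $\Delta_u\Delta_u^\dagger$, $\Delta_d\Delta_d^\dagger$ and $V_qV_q^\dagger$ generically span all $2\times2$ matrices. The vectors $V_q$ and $\Delta_u\Delta_u^\dagger V_q$ span the doublets. Hence

$$
[q|q]=1+3t^2,\qquad [q|3]=t(1+\tau),\qquad [u|u]=[d|d]=1+t^2+2t^4, \tag{2.4}
$$

where $\tau=t^2$ and the last entry uses Eq. (2.1). Also $[3|3]=1$, and the other blocks follow by transport and conjugation. We keep $\tau$ explicit because Section 2.3 needs the same formulas with $\tau=t$.

#### Quartic structures

Two strings that meet at the singlet node can be concatenated. A block with a 3 on both sides therefore reduces to a bilinear block. Moreover $[ij|33]=[i|3][j|3]$.

In the other blocks, only the component of highest $\mathrm{SU}(2)$ spin requires a calculation. It is obtained by contracting every doublet index with one commuting spinor. A vector $V$ becomes a linear form $\hat V$ in two variables. A matrix $X$ becomes a quadratic form $\hat X$, with $\hat{\mathbb 1}=0$. Both pairings become the ordinary product of forms.

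Let $h_2$, $h_3$ and $h_4$ be the polynomials for products of the types linear × linear, linear × quadratic and quadratic × quadratic. Angular momentum addition gives

$$
\begin{gathered}
{}[\psi\psi|\psi3]=2[\psi|3]+h_3,\qquad [\psi\psi|\psi\psi]=3[\psi|\psi]-1+h_4,\\
S_\psi=1+2[\psi|\psi]+4[\psi|3]+2h_2+2h_3+h_4 .
\end{gathered}\tag{2.5}
$$

For $q$, all quadratic forms appear at order 2. For $u$ or $d$, one appears at order 2 and the other two at order 4. The first is coprime to the leading linear form, so multiples of these two span all cubics. Multiplying the forms gives

$$
\begin{array}{llll}
q:& h_2=t^2(1+\tau+\tau^2),& h_3=t^3(3+\tau),& h_4=5t^4,\\
u,d:& h_2=t^4(1+\tau+\tau^2),& h_3=t^4(1+\tau)+2t^6,& h_4=t^4+2t^6+2t^8 .
\end{array}\tag{2.6}
$$

The matrix $K_u$ is regular of weight 2. For a vector $X$, the cubic $\hat X\hat K_u$ is nonzero, and it is divisible by $\hat V_q$ only if $X\propto V_q$. For a matrix $X$, the tensor $X\otimes K_u$ has a nonzero spin-2 part unless $X\propto\mathbb 1$, in which case it has a nonzero spin-1 part.

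The matrix $K_d$ stays regular after $K_u$ has been added. The transported $\bar uu$ strings are $K_u$, $\mathbb 1$ and two others, at orders $-2$, $0$ and $2$. There are three cases to check.

- The only tensor of order $-2$ is $K_u\otimes\mathbb 1$, so $K_u\otimes K_d$ has order 0.
- Modulo $K_u$ in the first factor, the tensors of order 0 are spanned by $\mathbb 1\otimes\mathbb 1$ and $\Pi$. The latter has rank three, so this span does not contain $\mathbb 1\otimes K_d$.
- At order 2, every spin-2 part is divisible by $\hat K_u$. This holds for $\hat X\hat K_d$ only if $X\in\langle\mathbb 1,K_u\rangle$.

Eq. (2.1) now gives

$$
\begin{aligned}
{}[qu|u3]&=t^2[qq|q3]+(1-t^4)[q|3],\\
[qu|qu]&=t^2[qq|qq]+(1-t^4)[q|q]=1+5t^2+8t^4+2t^6,\\
[ud|ud]&=t^2[qu|qu]+(1-t^4)[u|u]=1+2t^2+6t^4+7t^6 .
\end{aligned}\tag{2.7}
$$

All other blocks follow by transport, conjugation or $u\leftrightarrow d$. Their sums are listed in Table 2.

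| | $\mathrm U(2)^3$ | $\mathrm U(2)^3\times\mathrm U(1)_{d_3}$ | $\mathrm U(2)^2\times\mathrm U(3)_d$ |
|---|---|---|---|
| $\bar qq$ | 2,2,3,2 | 2,2,3,2 | 2,2,5 |
| $\bar uu$ | 2,0,3,0,4 | 2,0,3,0,4 | 2,0,3,2,2 |
| $\bar dd$ | 2,0,3,0,4 | 2,0,1,2,2,2 | 1,0,2,2,4 |
| $\bar qu$ | 1,2,1,4,1 | 1,2,1,4,1 | 1,2,2,4 |
| $\bar qd$ | 1,2,1,4,1 | 0,2,2,3,2 | 0,2,2,5 |
| $\bar ud$ | 1,0,3,0,5 | 0,1,2,1,4,1 | 0,1,2,2,4 |
| $Q_{qq}$ | 5,6,11,12,7,2,2 | 5,6,11,12,7,2,2 | 5,6,17,8,9 |
| $Q_{uu}$ | 5,0,9,0,17,0,10,0,4 | 5,0,9,0,17,0,10,0,4 | 5,0,9,6,11,4,8,0,2 |
| $Q_{dd}$ | 5,0,9,0,17,0,10,0,4 | 5,0,3,6,7,8,4,6,4,0,2 | 2,0,4,4,11,4,10,6,4 |
| $Q_{ud}$ | 4,0,14,0,34,0,27,0,2 | 4,0,8,6,18,16,15,12,0,2 | 2,0,7,8,19,18,21,6 |
| $Q_{qu}$ | 4,6,15,16,22,12,4,2 | 4,6,15,16,22,12,4,2 | 4,6,19,18,24,8,2 |
| $Q_{qd}$ | 4,6,15,16,22,12,4,2 | 4,4,11,14,18,20,6,2,2 | 2,2,12,12,33,14,6 |
| $Q_{quqd}$ | 1,6,9,18,24,10,10,2,1 | 0,3,9,14,24,18,8,4,1 | 0,3,9,19,28,13,9 |

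**Table 2.** Coefficients of $t^0,t^1,\dots$ in $P_R$ for one operator of each type.

The counting already improves on Ref. [6] at second order. Since $\Lambda^2\mathbb C^2$ is one-dimensional, every $2\times2$ matrix $C$ obeys

$$
(C\otimes\mathbb 1+\mathbb 1\otimes C)(1-\Pi)=(\operatorname{tr}C)(1-\Pi). \tag{2.8}
$$

For $C=V_qV_q^\dagger$, this expresses $(\bar q_aV_q^\dagger q)(\bar qV_qq^a)$ through $(\bar qV_qV_q^\dagger q)(\bar qq)$ and operators of order zero. The $10+2$ parameters listed in Ref. [6] for $Q_{qq}^{(1,3)}$ at $\mathcal O(V^2)$ therefore reduce to $8+2$. The same identity removes one $\mathcal O(V^2)$ parameter from $Q_{\ell\ell}$.

### 2.2 $\mathrm U(2)^3\times\mathrm U(1)_{d_3}$ symmetry

Here one adds a spurion $X_b$, charged only under $\mathrm U(1)_{d_3}$. Consider a block with net $d_3$ number $n_b$. Up to powers of $|X_b|^2$, its covariants are those of Section 2.1 times $|n_b|$ factors of $X_b$ or $X_b^*$.

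Each block is therefore multiplied by $t^{|n_b|}$. In $S_d$, the terms $[d|3]$ and $h_3$ have $|n_b|=1$, and $h_2$ has $|n_b|=2$. This gives the second column of Table 2.

### 2.3 $\mathrm U(2)^2\times\mathrm U(3)_d$ symmetry

The spurions are $V_q$, $\Delta_u$, $\Sigma_d\sim(\mathbf2,\mathbf1,\bar{\mathbf3})$ and $\Lambda_d\sim(\mathbf1,\mathbf1,\mathbf3)$. The matrix $\Sigma_d\Sigma_d^\dagger$ replaces $\Delta_d\Delta_d^\dagger$, and a second doublet $\Sigma_d\Lambda_d$ appears at order 2. Structures without $d$ are thus given by Section 2.1 with $\tau=t$.

The rows of $\Sigma_d$ and $\Lambda_d^\dagger$ form an invertible matrix $Y_d$, which transports a $d$ index to a three-component $q$ index. This determines $P_{\bar qd}$, $P_{\bar ud}$ and $P_{quqd}$.

For the other structures we need the regularity of $K=K_d$, which is a generic $3\times3$ matrix. Let $X$ be a $\bar\psi\psi$ coefficient, with $\psi=q$ or $u$. Then $X\otimes K$ contains the blocks

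$$
X_{\psi\psi}\otimes K_{qq},\qquad X_{\psi3}\otimes K_{q3},\qquad X_{3\psi}\otimes K_{3q},\qquad X_{33}K_{qq}.
$$

By Section 2.1, each nonzero one has order exactly two above the corresponding block of $X$. Thus $K$ is regular of weight 2. For $\psi=q$ this survives symmetrization: the first three blocks remain separate and keep their orders, and the fourth is needed only when they vanish. Therefore

$$
\begin{aligned}
P_{\bar dd}&=t^2P_{\bar qq}+1-t^4,& P_{qd}&=t^2T+(1-t^4)P_{\bar qq},\\
S_d&=t^4S_q+P_{\bar dd}-t^6P_{\bar qq},& P_{ud}&=t^2P_{qu}+(1-t^4)P_{\bar uu}.
\end{aligned}\tag{2.9}
$$

Here $T=7+12t+35t^2+16t^3+11t^4$ is the sum of the sixteen blocks of the unsymmetrized $(\bar qq)(\bar qq)$ structure. This completes Table 2.

### 2.4 $\text{MFV}_Q$ symmetry

The group is $\mathrm U(3)^3$ and the spurions are $Y_u$ and $Y_d$. Set $A=Y_uY_u^\dagger$, $B=Y_dY_d^\dagger$ and $z=t^2$. Let $W_n$ be the span of the words of length at most $n$ in $A$ and $B$.

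#### Bilinear structures

Generically $\dim W_n=1,3,7,9$ for $n=0,1,2,3$. These are the largest possible values, and they are attained at $A=e_{12}+e_{23}$, $B=A^{\mathsf T}$, where $e_{ij}$ are matrix units. By Cayley–Hamilton, $K_u$ and $K_d$ lie in $W_2$ but not in $W_1$. Hence

$$
\begin{gathered}
P_{\bar qq}=1+2z+4z^2+2z^3,\qquad P_{\bar qu}=P_{\bar qd}=tP_{\bar qq},\qquad P_{\bar ud}=zP_{\bar qq},\\
P_{\bar uu}=P_{\bar dd}=1+z+2z^2+3z^3+2z^4 .
\end{gathered}\tag{2.10}
$$

#### Arbitrary representations

Let $(a,b)$ be Dynkin labels of $\mathrm{SU}(3)_q$ with $a\equiv b \pmod 3$. These are the representations that occur in powers of $\mathbf3\otimes\bar{\mathbf3}$. By conjugation we may take $a\ge b$. Define

$$
\epsilon_0=1,\qquad \epsilon_2=4+2z,\qquad \epsilon_m=3(m-1)+3z\quad(m\ge3). \tag{2.11}
$$

In Appendix B we prove that

$$
\boxed{\;P_{(a,b)}=\sum_{k=0}^{(a+2b)/3}(\mu_k+1)\,z^{a+b-k}\,\epsilon_{m_k},\qquad \mu_k=\min(k,b),\quad m_k=a+b-3k+\mu_k\;}\tag{2.12}
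$$

Every nontrivial representation therefore saturates at order exactly $2(a+b+1)$. The first cases are

$$
P_{\mathbf 8}=2z+4z^2+2z^3,\qquad P_{\mathbf{10}}=z^2+6z^3+3z^4,\qquad P_{\mathbf{27}}=3z^2+8z^3+13z^4+3z^5 . \tag{2.13}
$$

For comparison, the second, third and fourth symmetric powers of $\mathbf8\oplus\mathbf8$ contain the $\mathbf{27}$ with multiplicities 3, 8 and 26. Removing the nine products with quadratic invariants leaves the 28 covariants mentioned in the introduction. Their span has dimension $3+8+13=24$.

Now take an operator of any mass dimension with $k$ barred and $k$ unbarred quarks, $r$ of them right-handed. Suppose first that it contains neither a $\bar u,u$ pair nor a $\bar d,d$ pair. By transport, its quark polynomial is $t^r$ times the sum of Eq. (2.12) over its components under the diagonal $\mathrm{SU}(3)$. If such pairs are present, the extra strings can only enlarge $F_n$. All components have $a+b\le2k$, so in every case

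$$
\deg P\le 4k+2+r\le 6k+2 . \tag{2.14}
$$

The totally symmetric flavor component of $(\bar ud)^k$ contains $(k,k)$ and attains $6k+2$. Saturating each bilinear separately would give only the bound $8k$.

#### Quartic structures

The unsymmetrized and symmetrized four-$q$ tensors have

$$
\begin{aligned}
T&=2+4P_{\mathbf8}+2P_{\mathbf{10}}+P_{\mathbf{27}}=2+8z+21z^2+28z^3+19z^4+3z^5,\\
S_q&=1+P_{\mathbf8}+P_{\mathbf{27}} .
\end{aligned}\tag{2.15}
$$

Appendix B.3 shows that $K_u$ and $K_d$ are each regular of weight 4. It also treats $Q_{ud}$, where both occur. With Eqs. (2.1)–(2.3) we obtain

$$
\begin{aligned}
P_{qq}&=2+4z+11z^2+12z^3+13z^4+3z^5,\\
P_{quqd}&=2z+8z^2+21z^3+28z^4+19z^5+3z^6,\\
P_{qu}=P_{qd}&=1+4z+12z^2+22z^3+26z^4+15z^5+z^6,\\
P_{ud}&=1+2z+6z^2+14z^3+23z^4+24z^5+11z^6,\\
P_{uu}=P_{dd}&=2+2z+5z^2+8z^3+10z^4+8z^5+9z^6+z^7 .
\end{aligned}\tag{2.16}
$$

The last two quark parameters, one in $Q_{uu}$ and one in $Q_{dd}$, require fourteen Yukawa insertions.

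## 3 Lepton Sector

The same rules apply to leptons. Five of the seven structures conserve each lepton flavor, and their strings are diagonal. The other two contain doublet spurions and eventually reach every coefficient. Table 3 collects the results.

| | $\bar\ell\ell$ | $\bar ee$ | $\bar\ell e$ | $Q_{\ell\ell}$ | $Q_{ee}$ | $Q_{\ell e}$ |
|---|---|---|---|---|---|---|
| $\mathrm U(1)^3$ | 3 | 3 | 3 | 9 | 6 | 15 |
| $\mathrm U(1)^6$ | 3 | 3 | 0,3 | 9 | 6 | 9,0,6 |
| $\mathrm U(2)_V$ | 2,1 | 2,1 | 2,1 | 5,3,1 | 3,2,1 | 7,7,1 |
| $\mathrm U(2)^2$ | 2,2,2,2,1 | 2,0,3,0,3,0,1 | 1,2,1,3,1,1 | 5,6,8,10,8,4,4 | 3,0,6,0,11,0,9,0,6,0,1 | 4,6,13,14,18,12,9,4,1 |
| $\mathrm U(2)^2\times\mathrm U(1)^2$ | 2,0,6,0,1 | 2,0,6,0,1 | 0,4,0,5 | 5,0,18,0,20,0,2 | 3,0,12,0,19,0,2 | 4,0,33,0,43,0,1 |
| $\mathrm U(3)_V$ | 1,1,1 | 1,1,1 | 1,1,1 | 2,2,3,1,1 | 1,1,2,1,1 | 2,4,5,3,1 |
| $\text{MFV}_L$ | 1,0,1,0,1 | 1,0,1,0,1 | 0,1,0,1,0,1 | 2,0,2,0,3,0,1,0,1 | 1,0,1,0,2,0,1,0,1 | 1,0,3,0,5,0,4,0,2 |

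**Table 3.** Coefficients of $t^0,t^1,\dots$ in $P_R$ for the lepton structures.

### 3.1 $\mathrm U(1)^3$, $\mathrm U(1)^6$ and vectorial $\mathrm U(2)$ symmetries

The $\mathrm U(1)^3$ structure has no spurions, so every flavor-conserving entry has order zero. Under $\mathrm U(1)^6$, the entry $\bar\ell_ie_i$ needs the spurion $y_i$. The six entries $(\bar\ell_i\ell_j)(\bar e_je_i)$ with $i\ne j$ need $y_iy_j^*$.

Under $\mathrm U(2)_V$ the spurion is one real triplet. The expansion in spherical harmonics shows that a neutral multiplet of spin $j$ contributes $t^j$. Charged multiplets do not contribute.

### 3.2 $\mathrm U(2)^2$ symmetry

The spurions are $\Delta_e\sim(\mathbf2,\bar{\mathbf2})$ and $V_\ell\sim(\mathbf2,\mathbf1)$. At order 2 there are only the matrices $A=\Delta_e\Delta_e^\dagger$ and $C=V_\ell V_\ell^\dagger$. Their commutator completes the basis at order 4.

For $e$, the quadratic forms appear at orders 2, 4 and 6, and the linear forms at orders 2 and 4. For either field the first two quadratic forms are coprime, so their multiples span all cubics and quartics. This gives

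$$
\begin{array}{c|ccccc}
\psi&[\psi|\psi]&[\psi|3]&h_2&h_3&h_4\\\hline
\ell&1+2t^2+t^4&t+t^3&t^2+t^4+t^6&2t^3+2t^5&3t^4+2t^6\\
e&1+t^2+t^4+t^6&t^2+t^4&t^4+t^6+t^8&t^4+2t^6+t^8&t^4+t^6+2t^8+t^{10}
\end{array}\tag{3.1}
$$

The matrix $K_e$ has $\hat K_e\propto\hat A$ and is regular of weight 2. One check is needed beyond those of Section 2.1. If $\hat X\hat A\in\langle\hat A^2,\hat A\hat C,\hat C^2\rangle$, coprimality forces $\hat X\in\langle\hat A,\hat C\rangle$. Eq. (2.1) then yields

$$
[\ell e|e3]=t+3t^3+3t^5+t^7,\qquad [\ell e|\ell e]=(1+t^2)^4 . \tag{3.2}
$$

The other blocks follow from Eq. (2.5) and transport.

### 3.3 $\mathrm U(2)^2\times\mathrm U(1)^2$ symmetry

The four nodes form a square. The links are $\Delta_e$ between $\ell$ and $e$, $V_e$ between $e$ and $\ell_3$, $X_\ell$ between $\ell_3$ and $e_3$, and $V_\ell$ between $e_3$ and $\ell$. The graph is symmetric under $\ell\leftrightarrow e$, $\ell_3\leftrightarrow e_3$. Listing the strings gives

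$$
[\ell|\ell]=1+2t^2+t^4,\quad [\ell|\ell_3]=2t^2,\quad [\ell|e]=t+3t^3,\quad [\ell|e_3]=t+t^3,\quad [\ell_3|e_3]=t . \tag{3.3}
$$

In Eq. (2.5) we now have $h_2=3t^4$, $h_3=4t^4$ and $h_4=3t^4+2t^6$ for both fields. The blocks of $Q_{\ell e}$ that do not reduce to bilinears are

$$
\begin{gathered}
{}[\ell e|\ell_3e_3]=[\ell e_3|\ell_3e]=t^2+3t^4,\qquad [\ell e|\ell e_3]=[\ell e|\ell_3e]=3t^2+5t^4,\\
[\ell e|\ell e]=1+5t^2+9t^4+t^6 .
\end{gathered}\tag{3.4}
$$

The terms through $t^2$ are read off from the two pairings. The two-doublet blocks are filled at order 4 by the direct pairing.

For the remaining blocks, identify the two doublets through $\Delta_e$. At order 4, the three-doublet block contains both spin-½ components. It also contains all linear multiples of $\hat A$ and $\hat C$, so it is full.

At order 4 the four-doublet block contains $\mathbb 1\otimes X$, $(\mathbb 1\otimes X)\Pi$ and $(X\otimes\mathbb 1)\Pi$ for every $X$. By Eq. (2.8), these span all 11 components of spin at most 1. The spin-2 part consists of the multiples of $\hat A$ and the form $\hat C\hat C'$, where $C'$ is the image of $V_eV_e^\dagger$. The dimension is therefore $11+3+1=15$. The other multiples of $\hat C'$ complete the block at order 6.

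### 3.4 Vectorial $\mathrm U(3)$ and $\text{MFV}_L$ symmetries

For $\mathrm U(3)_V$, a string is a polynomial in the three eigenvalues $a_i$ of the octet spurion. Each bilinear has $P=1+t+t^2$. Direct quartics are polynomials $f(a_i,a_j)$ and contribute $(1+t+t^2)^2$. The symmetric ones give $S=1+t+2t^2+t^3+t^4$.

The crossed pairing adds six entries with $i\ne j$. On these pairs, the characteristic polynomial and its divided difference reduce all monomials to $a_i^ra_j^s$ with $r\le2$ and $s\le1$. A crossed structure that vanishes for $i\neq j$ equals a direct one of the same order. Thus

$$
P_{\ell e}=(1+t+t^2)^2+(1+t)(1+t+t^2). \tag{3.5}
$$

For $\text{MFV}_L$, the $a_i$ are the eigenvalues of $Y_eY_e^\dagger$, so $t$ is replaced by $t^2$. The bilinear $\bar\ell e$ then gains a factor $t$, and the crossed term of Eq. (3.5) gains a factor $t^2$. The result agrees with the Hilbert series numerators in Eq. (3.9) of Ref. [11].

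## 4 Conclusions

We have extended the counting of Ref. [6] to every spurion order, with all linear relations at a generic background removed. Tables 2 and 3, together with Eqs. (2.10), (2.16) and (A.1), give the exact dimension of the parameter space for any truncation in the total number of insertions. They also turn the saturation theorem of Refs. [10, 11] into a sharp finite-order statement for all 28 flavor structures.

For MFV, Eq. (2.12) gives the count for all baryon number–conserving operators without a $\bar u,u$ or $\bar d,d$ pair, at any mass dimension. Eq. (2.14) bounds the saturation order of the others.

These results concern linear independence. They do not estimate the size of the high-order structures, and they do not separate CP-even from CP-odd parameters. Power countings that weight the spurions differently would need a separate calculation.

## A Mixed quark-lepton operators

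The quark and lepton graphs are disconnected. The polynomial of a mixed operator is therefore the product of two bilinear polynomials. Including the 15 bosonic operators, the real parameters are counted by

$$
\begin{aligned}
N={}&15+N_Q+N_L+P_{\bar\ell\ell}(2P_{\bar qq}+P_{\bar uu}+P_{\bar dd})\\
&+P_{\bar ee}(P_{\bar qq}+P_{\bar uu}+P_{\bar dd})+P_{\bar\ell e}(4P_{\bar qu}+2P_{\bar qd}),\\[3pt]
N_Q={}&8(P_{\bar qu}+P_{\bar qd})+2P_{\bar qq}+P_{\bar uu}+P_{\bar dd}+2P_{\bar ud}\\
&+2P_{qq}+P_{uu}+P_{dd}+2(P_{ud}+P_{qu}+P_{qd})+4P_{quqd},\\[3pt]
N_L={}&6P_{\bar\ell e}+2P_{\bar\ell\ell}+P_{\bar ee}+P_{\ell\ell}+P_{ee}+P_{\ell e}.
\end{aligned}\tag{A.1}
$$

Table 1 lists $\deg N$ and $N(1)$, and Eq. (1.2) lists the coefficients of $N$ in two cases.

The value $N(0)$ reproduces 27 of the 28 corresponding entries in Table 1 of Ref. [6]. For $\mathrm U(2)^3\times\mathrm U(1)_{d_3}$ with leptonic $\mathrm U(2)^2$, we find 131 in place of the printed $116+12$.

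## B Covariants of two $3\times3$ matrices

In this appendix, degree means degree in the generic matrices $A$ and $B$, which is half the spurion order. The link between matrix pencils and plane curves is classical [14]. We use standard facts about complete intersections and line bundles on curves [15, 16].

### B.1 An elliptic curve

The representation $(a,b)$ consists of the polynomials of bidegree $(a,b)$ in a column $p$ and an independent row $\bar p$, modulo $\bar pp$. These are the sections of $\mathcal O(a,b)$ on the flag variety $\{\bar pp=0\}\subset\mathbb P^2\times\mathbb P^2$. Write $\hat X=\bar pXp$, $x=\hat A$ and $y=\hat B$, and define

$$
E=\{x=y=0\}. \tag{B.1}
$$

By Bertini's theorem, $E$ is a smooth connected curve, with $x$ and $y$ as transverse coordinates. The flag variety has canonical bundle $\mathcal O(-2,-2)$, so $E$ has genus one. On $E$, the bundle $\mathcal O(a,b)$ has degree $3(a+b)$. By Riemann–Roch it has $3(a+b)$ independent sections when $a+b>0$.

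The Koszul complex of $x,y$ shows that $\hat X$ vanishes on $E$ exactly when $X\in W_1$. The restrictions of the $\hat X$ therefore fill the six-dimensional space $H=H^0(E,\mathcal O(1,1))$.

At each flag, choose a unimodular basis whose first vector is $p$ and whose third dual vector is $\bar p$. In this basis $x=A_{31}$ and $y=B_{31}$. Put

$$
\alpha_1=A_{21},\quad\beta_1=B_{21},\qquad\alpha_2=A_{32},\quad\beta_2=B_{32}. \tag{B.2}
$$

On $E$, these two pairs are sections of $L_1=\mathcal O(2,-1)$ and $L_2=\mathcal O(-1,2)$, both of degree 3. Neither pair has a common zero, since $A$ and $B$ have no common left or right eigenvector.

Let $U_{ij}\subset H^0(E,L_1^iL_2^j)$ be the space of polynomials of bidegree $(i,j)$ in the two pairs. For $X,Y\in\langle A,B\rangle$ and any matrix $Z$, we have on $E$

$$
\bar pXYp=X_{32}Y_{21},\qquad \det(p,Xp,Zp)=X_{21}\hat Z . \tag{B.3}
$$

In particular, $U_{11}$ is the image of $W_2$ and has dimension $7-3=4$.

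The functions $u_i=\alpha_i/\beta_i$ have degree 3, so $(u_1,u_2)$ maps $E$ onto its image in $\mathbb P^1\times\mathbb P^1$ with degree 1 or 3. In the second case the image would have bidegree $(1,1)$, contradicting $\dim U_{11}=4$. The image is thus an irreducible curve $\Gamma$ of bidegree $(3,3)$, and

$$
\dim U_{ij}=(i+1)(j+1)-\max(i-2,0)\max(j-2,0). \tag{B.4}
$$

Taking linear combinations of $A$ and $B$ leaves $E$ unchanged and applies one Möbius map to both $u_i$. Generically, then, the four lines $\alpha_i=0$ and $\beta_i=0$ meet $\Gamma$ in twelve distinct points. We need two further facts.

**Generation.** For $i,j\ge1$,

$$
U_{i-1,j-1}\,H=H^0(E,L_1^iL_2^j). \tag{B.5}
$$

This is the base-point-free pencil trick [16]. Let $\mathcal M$ be a line bundle of degree $d>3$. On pairs of its sections, the map $(f,g)\mapsto\alpha_1f+\beta_1g$ has kernel $H^0(\mathcal ML_1^{-1})$. Its image has dimension $2d-(d-3)=d+3$, so it is all of $H^0(\mathcal ML_1)$. The same holds for $L_2$, and iteration gives Eq. (B.5).

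**Division.** Let $\alpha\in U_{10}$ define a line that meets $\Gamma$ in three distinct points. Suppose that $i\ge2$ or $j\le2$. Then, for any section $g$ of $L_1^iL_2^j$,

$$
\alpha g\in U_{i+1,j}\quad\Longrightarrow\quad g\in U_{ij}. \tag{B.6}
$$

Indeed, a polynomial representing $\alpha g$ vanishes at the three points. If $j\le2$, it vanishes on the whole line. Otherwise $i\ge2$, and we can arrange this by subtracting a multiple of the equation of $\Gamma$. The polynomial is then divisible by $\alpha$. The same statement holds with the two pairs exchanged.

### B.2 Proof of Eq. (2.12)

We first construct a basis of $(a,b)$, and then show that no combination of its elements occurs at a lower degree. Fix $k$ with $0\le k\le(a+2b)/3$, and set

$$
r=k-\mu_k,\qquad i=\frac{2a+b}{3}-k,\qquad j=\frac{a+2b}{3}-k .
$$

The weight $(a-\mu_k-3r,\;b-\mu_k)$ is a sum of copies of $(1,1)$ and $(3,0)$. Its line bundle on $E$ is $L_1^{i-r}L_2^j$, with $i-r+j=m_k$ and $j\le i-r\le2j$.

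Take products of the covariants in Eq. (B.3), with each $Z$ a word of length two. They have degree $m_k$, and their restrictions span $U_{i-r,j}$. Replacing one word of length two by an arbitrary element of $W_3$ raises the degree by one. By Eq. (B.5), the restrictions then span all sections.

We can thus choose covariants $h$ whose restrictions form a basis of sections. Those of the *first kind* have degree $m_k$ and span $U_{i-r,j}$. The rest have degree at most $m_k+1$. By Eq. (B.4) and Riemann–Roch, the numbers of the two kinds are the two coefficients of $\epsilon_{m_k}$. For $m_k=0$ we take $h=1$.

The covariant $D=\det(p,Ap,Bp)=\alpha_1y-\beta_1x$ has weight $(3,0)$ and degree 2. Consider

$$
x^s\,y^{\mu_k-s}\,D^{\,r}\,h,\qquad 0\le s\le\mu_k . \tag{B.7}
$$

These elements lie in $(a,b)$. They have degree $a+b-k$ for $h$ of the first kind, and at most one more otherwise. They vanish along $E$ to order exactly $k$, and their leading terms in $x,y$ are independent. The elements for all $k$ are therefore jointly independent. Their number is

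$$
\sum_{k=0}^{b-1}3(k+1)(a+b-2k)+(b+1)\binom{a-b+2}{2}=\frac{(a+1)(b+1)(a+b+2)}{2},
$$

which is the dimension of $(a,b)$. So they form a basis.

Now take any covariant of degree at most $n$, and put $k=a+b-n$. If $k<0$, all basis elements are already available in degree $n$. Assume that $k\ge0$.

The value of the covariant at a flag is a polynomial in the entries of $A$ and $B$ in the adapted basis. Give each entry a height, equal to its row number minus its column number. Covariance under diagonal matrices forces every monomial to have total height $a+b$. Only $x$ and $y$ have height 2, and only the entries (B.2) have height 1.

Every monomial therefore contains at least $k$ factors $x$ or $y$. If it contains exactly $k$, all its other factors are entries (B.2), and the weight fixes their bidegree to be $(i,j)$. So the covariant vanishes to order at least $k$ along $E$, and its terms of order $k$ have coefficients in $U_{ij}$.

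Expand the covariant in the basis (B.7). Only elements of vanishing order at least $k$ occur. Those of order exactly $k$ give a leading term $(\alpha_1y-\beta_1x)^r\,g(x,y)$. If $r>0$, then $i-r=2j$, so Eq. (B.6) applies $r$ times for generic numerical values of $x$ and $y$. Hence all coefficients of $g$ lie in $U_{i-r,j}$. For $r=0$ this is immediate.

At vanishing order $k$, then, only elements of the first kind occur. Elements of higher vanishing order have degree at most $n$. The covariants of degree at most $n$ thus span exactly the basis elements assigned degree at most $n$. This proves Eq. (2.12). ∎

### B.3 Right-handed currents

By Cayley–Hamilton and Eq. (B.3), on $E$ we have

$$
\hat K_u\propto\alpha_1\alpha_2,\qquad \hat K_d\propto\beta_1\beta_2 .
$$

These two sections have no common zero. The $\mathbf{27}$ component of $X\otimes K_u$ is $\hat X\hat K_u$, with or without symmetrization.

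**Regularity.** We must show that multiplication by $K_u$ raises the degree by exactly two. It raises it by at most two, because $K_u\in W_2$. For the converse there are four cases.

- If $X\propto\mathbb 1$, an octet component is the traceless part of $K_u$, which has degree 2.
- If $X$ has degree 1, then $\hat X\hat K_u$ vanishes only to first order on $E$. By Section B.2 its degree is at least 3.
- If $X$ has degree 2, the product does not vanish on $E$, so its degree is at least 4.
- If $X$ has degree 3, then $\hat X\notin U_{11}$. Two applications of Eq. (B.6) give $\hat X\hat K_u\notin U_{22}$, so the degree is 5.

The same argument applies to $K_d$.

**The operator $Q_{ud}$.** After transport, the tensors of degree at most $n$ form $T_n+J_n$. Here $T_n$ is the four-$q$ space of Eq. (2.15), now indexed by degree, and

$$
J_n=\mathbb C\,K_u\otimes K_d+K_u\otimes W_{n+1}+W_{n+1}\otimes K_d,\qquad n\ge-2,
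$$

with $W_{-1}=0$. The spurion order is $2n+4$.

Suppose that $K_u\otimes Y+X\otimes K_d$ lies in $T_3$. Then $\hat K_u\hat Y+\hat X\hat K_d=0$ on $E$. Since there are no common zeros, $\hat Y=c\hat K_d$ and $\hat X=-c\hat K_u$ on $E$ for a constant $c$. The terms proportional to $c$ cancel in the tensor, so we may take $X,Y\in W_1$. Conversely, all such tensors lie in $T_3$.

If the tensor lies in $T_2$, its $\mathbf{27}$ component must vanish to second order on $E$. As $\hat K_u$ and $\hat K_d$ are independent there, this forces $X,Y\propto\mathbb 1$. Partial traces show that no nonzero tensor of this form lies in $T_1$. We obtain the following dimensions.

| $n$ | $-2$ | $-1$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|---|---|
| $T_n$ | 0 | 0 | 2 | 10 | 31 | 59 |
| $J_n$ | 1 | 3 | 7 | 13 | 17 | 17 |
| $T_n\cap J_n$ | 0 | 0 | 0 | 0 | 2 | 6 |
| $T_n+J_n$ | 1 | 3 | 9 | 23 | 46 | 70 |

It remains to show that $n=4$ gives all 81 dimensions. By Section B.2, the quotient by $T_4$ is $H^0(E,\mathcal O(2,2))/U_{22}$. The space $H^0(E,\mathcal O(2,2))$ has dimension 12, and the image of $J_4$ in it is $\hat K_uH+\hat K_dH$, of dimension 11. It suffices to find one element of $U_{22}$ outside this hyperplane.

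Let $\omega$ be a nonzero holomorphic differential on $E$, and define

$$
\varphi(g)=\sum_{\alpha_1\alpha_2=0}\operatorname{Res}\frac{g\,\omega}{\alpha_1\alpha_2\beta_1\beta_2}.
$$

This functional vanishes on $\hat K_uH$ because the poles cancel. It vanishes on $\hat K_dH$ by the residue theorem.

For $g=\alpha_1^2\beta_2^2\in U_{22}$, the differential is $u_1\omega/u_2$. Replacing $A$ by $A-sB$ leaves $E$ unchanged and shifts both $u_i$ by $-s$. The residue theorem then gives

$$
\varphi(g)=-\sum_{\xi:\ \beta_1(\xi)=0}\frac{\operatorname{Res}_\xi(u_1\omega)}{u_2(\xi)-s}.
$$

The three residues are nonzero, and the three values $u_2(\xi)$ are finite and distinct. This is therefore a nonzero rational function of $s$. Hence $\dim(T_4+J_4)=81$ for generic $A$ and $B$. Taking successive differences of the dimensions gives $P_{ud}$ in Eq. (2.16). ∎
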